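\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\newenvironment{remark}{\begin{Remark}\rm}{\end{Remark}}
\numberwithin{equation}{section}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\sx{\mathsf x}
\def\sy{\mathsf y}
\def\ff{\mathsf f}
\def\fg{\mathsf g}

\begin{document}
\title{Strong asymptotics for biorthogonal polynomials with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain strong asymptotics for the biorthogonal polynomials of the two-matrix model with continuous potentials, rough weights and a coupling that need not be small. Under conditions on the limiting spectra, the polynomials are asymptotic to an explicit transform of ordinary orthogonal polynomials, both off the support and in $L^2$ on it. This gives a Szeg\H{o} theorem in the one-interval case and a theta function formula for several intervals. No Riemann-Hilbert problem is used.
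\end{abstract}

\section{Introduction}
The two-matrix model leads to monic polynomials $p_k$ and $q_j$, of degrees $k$ and $j$, such that
\begin{equation}\label{bi}
\int_{\Sigma_1}\int_{\Sigma_2}p_k(x)q_j(y)\,w_1(x)w_2(y)\,e^{-N(V(x)+W(y)-\tau xy)}\,dy\,dx=0,\qquad j\ne k.
\end{equation}
Here $\Sigma_1,\Sigma_2$ are closed intervals, possibly $\mathbb R$, and $\tau>0$. We assume that $V,W$ are continuous with $V(x)+W(y)-\tau xy\ge c(x^2+y^2)-C$, that $w_i>0$ almost everywhere, and that $w_i(x)/(1+x^2)$ is integrable. The eigenvalues of the two matrices have the law $\mathbb P_N$ with density proportional to
\begin{equation}\label{law}
\Delta(x)^2\Delta(y)^2\,\mathcal I_N\prod_{i=1}^Nw_1(x_i)w_2(y_i)e^{-N(V(x_i)+W(y_i))},\quad
\mathcal I_N=\int_{U(N)}e^{N\tau\Tr XUYU^*}dU,
\end{equation}
where $\Delta$ is the Vandermonde determinant and $X,Y$ are diagonal with entries $x_i,y_i$. The Harish-Chandra-Itzykson-Zuber formula and Andr\'eief's identity give $p_N(z)=\mathbb E_N\prod_i(z-x_i)$. Our subject is the behavior of $p_N$ as $N\to\infty$. That of $q_N$ follows by symmetry.

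Ercolani and McLaughlin \cite{EM} proved that the polynomials exist and have real zeros. For polynomial $W$ there are Riemann-Hilbert problems of size $\deg W$ \cite{BEH,Ka,KM}, and Kuijlaars and McLaughlin \cite{KM} singled out the asymptotic analysis as the main open problem. The steepest descent method was later carried out for even polynomial $V$ and even quartic $W$ \cite{DK,DKM,Mo}, and at certain critical points \cite{DG,DHL}. Figalli and Guionnet \cite{FG} obtained eigenvalue statistics for smooth convex potentials and small coupling. Asymptotic formulas in terms of a Riemann surface were predicted in \cite{BDE,Ey}.

For general weights no Riemann-Hilbert problem of finite size is available. We proceed by comparing (\ref{law}) with two independent one-matrix models.

\subsection*{Assumptions}
Let $L$ be the pair of empirical measures of the $x_i$ and the $y_i$.
\begin{enumerate}
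\item[(A)] There is a pair $m_*=(\mu,\nu)$ of probability measures, whose supports have nondegenerate convex hulls $I=[x_-,x_+]$ and $J=[y_-,y_+]$, with the following properties for large $N$. The pair $L$ lies outside any given weak neighborhood of $m_*$ with probability at most $e^{-cN^2}$. For each $\delta>0$, the probability that some $x_i$ is farther than $\delta$ from $I$, or some $y_i$ from $J$, is at most $e^{-cN}$.
\end{enumerate}
The first property is what the large deviation theory of \cite{G,GZ} provides. The second is the analogue of the strict variational inequality for one matrix, and it is empty if $\Sigma_1=I$ and $\Sigma_2=J$.

Call $(x,y)\in I\times J$ \emph{matched} if $\mu((-\infty,x))\le\nu((-\infty,y])$ and $\nu((-\infty,y))\le\mu((-\infty,x])$. Call it \emph{thick} if
\[ \int\frac{d\mu(x')}{|x-x'|}>3\tau|J|\qquad\mbox{or}\qquad\int\frac{d\nu(y')}{|y-y'|}>3\tau|I|. \]
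\begin{enumerate}
\item[(B)] Every matched point is thick, except possibly the two corners $(x_-,y_-)$ and $(x_+,y_+)$. At a corner $(x,y)$ that is not thick,
\[ \frac{\mu([x-\delta,x+\delta])+\nu([y-\epsilon,y+\epsilon])}{\delta\epsilon}\to\infty\qquad\mbox{as }\delta,\epsilon\to0. \]
\end{enumerate}
Condition (B) holds for \emph{every} $\tau$ in each of these cases.
\begin{itemize}
\item One measure has a density bounded below on its convex hull. The other is arbitrary.
\item Both live on finitely many intervals, with densities that are positive and continuous inside and vanish no faster than a square root at the ends, and no gap of $\mu$ has the same mass to its left as a gap of $\nu$.
\end{itemize}
It holds for all measures if $3\tau|I||J|<1$. We assume (A) and (B) throughout.

\subsection*{The comparison model}
We show in Proposition \ref{exist} that for $0\le t\le\tau$ there are unique analytic functions $a$ on $I$ and $b$ on $J$, with $a',b'>0$, $a(x_-)=b(y_-)=0$, $b'(y_-)=1$ and $tab<1$, such that
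\begin{equation}\label{rho}
\rho_t(x,y)=\frac{a'(x)b'(y)}{(1-t\,a(x)b(y))^2},\qquad
\int\rho_t(x,\cdot)\,d\nu=\int\rho_t(\cdot,y)\,d\mu=1
\end{equation}
for all $x\in I$ and $y\in J$. Let $k_t:L^2(\nu)\to L^2(\mu)$ have kernel $\sqrt{\rho_t}$, and put
\begin{equation}\label{F}
F(m_*)=\int_0^\tau\Big(t\iint xy\,\rho_t\,d\mu\,d\nu+\tfrac12\Tr(k_tk_t^T)^2-\tfrac12\Big)\frac{dt}t .
\end{equation}
Let $I',J'$ be sufficiently small closed interval neighborhoods of $I,J$ in $\Sigma_1,\Sigma_2$. Then $F$ extends analytically to pairs $m$ of probability measures on $I',J'$ near $m_*$. On pairs $\xi=(\xi_1,\xi_2)$ of measures of mass zero its derivative has the form $DF(m)[\xi]=\xi_1(u_m)+\xi_2(v_m)$, with analytic functions $u_m,v_m$. With $a,b$ taken at $t=\tau$, define
\begin{align}
Q(\xi)={}&\iint\log\frac{a(x)-a(x')}{x-x'}\,d\xi_1d\xi_1+\iint\log\frac{b(y)-b(y')}{y-y'}\,d\xi_2d\xi_2\notag\\
&-2\iint\log(1-\tau a(x)b(y))\,d\xi_1d\xi_2.\label{Q}
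\end{align}

Given a sequence $m_N\to m_*$, consider the weights
\[ \varrho_1=w_1e^{-N(V-u_{m_N})}\ \mbox{ on }I',\qquad\varrho_2=w_2e^{-N(W-v_{m_N})}\ \mbox{ on }J'. \]
Let $P_k$ be the monic orthogonal polynomials for $\varrho_1$, and let $\|\cdot\|_\varrho$ be the norm of $L^2(\varrho_1)$. Let $\mathbb P_0$ be the product of the two $N$-point ensembles $\Delta(x)^2\prod\varrho_1(x_i)$ and $\Delta(y)^2\prod\varrho_2(y_i)$, and put $\xi=N(L-m_N)$. We call $(m_N)$ a \emph{centering} if $\mathbb E_0\xi$ is bounded on each test function analytic near $I'$ or $J'$. It is \emph{exact} if $\mathbb E_0\xi=0$ for large $N$.

Our main result needs no smoothness of the weights.

\begin{theorem}\label{main}
An exact centering exists. For any centering, put
\[ G_N=\frac{e^{Q(\xi)/2}}{\mathbb E_0e^{Q(\xi)/2}},\qquad\tilde p_N(z)=\mathbb E_0\Big[G_N\prod_i(z-x_i)\Big]. \]
\begin{enumerate}
\item[\rm(a)] The total variation distance between $\mathbb P_N$ and $G_N\mathbb P_0$ tends to zero. A sequence of events has $\mathbb P_N$-probability tending to zero if and only if its $\mathbb P_0$-probability does.
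\item[\rm(b)] We have $p_N-\tilde p_N=o(P_N)$ locally uniformly in $\mathbb C\setminus I'$, and $\|p_N-\tilde p_N\|_\varrho=o(\|P_N\|_\varrho)$.
\item[\rm(c)] For large $N$, the ratio $p_N/P_N$ is bounded away from $0$ and $\infty$ on each compact subset of $\mathbb C\setminus I'$, and $\|p_N\|_\varrho\le C\|P_N\|_\varrho$.
\end{enumerate}
\end{theorem}

To evaluate $\tilde p_N$ we use a Riemann surface. Let $K_1\subset I$ and $K_2\subset J$ be finite unions of intervals, and let $\tilde b=1/(\tau b)$. Take three spheres, slit along $K_1$, along $a(K_1)\cup\tilde b(K_2)$, and along $K_2$. Glue the first to the second crosswise by means of $a$, and the third to the second by means of $\tilde b$. Call the result $\mathcal R(K_1,K_2)$.

The surface $\mathcal R(I,J)$ is a sphere. Let $\chi$ be a global coordinate on it with $\chi(z)=z+O(1)$ at infinity on the first sheet. Let $\phi(z)=z+O(1)$ map the exterior of $I$ conformally onto the exterior of a disk centered at $0$.

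\begin{theorem}\label{one}
Take a centering for which $\mathbb E_0\xi$ converges. Suppose that for every fixed $k\in\mathbb Z$ the recurrence coefficients of index $N+k$ for $\varrho_1$ and $\varrho_2$ tend to the Chebyshev values of $I$ and $J$. Then $p_N/P_N$ converges locally uniformly in $\mathbb C\setminus I'$ to a zero-free function $\Theta=\sum_{j\ge0}c_j\phi^{-j}$, and
\begin{equation}\label{L2}
\lim_{M\to\infty}\limsup_{N\to\infty}\ \frac1{\|P_N\|_\varrho}\Big\|p_N-\sum_{j=0}^Mc_jP_{N-j}\Big\|_\varrho=0.
\end{equation}
For an exact centering, $\Theta=(\chi'/\phi')^{1/2}$.
\end{theorem}

Put $g(z)=\int\log(z-x)\,d\mu(x)$.

\begin{theorem}\label{several}
Let $w_1=w_2=1$, let $\Sigma_1=\Sigma_2=\mathbb R$, and let $V,W$ be real analytic. Suppose that $V-u_{m_*}$ on $I'$ and $W-v_{m_*}$ on $J'$ are regular potentials in the sense of {\rm\cite{DKMVZ}}. Write $K_1=\bigcup_jK_{1j}$ and $K_2=\bigcup_jK_{2j}$ for the supports of $\mu$ and $\nu$, and $\mathcal R=\mathcal R(K_1,K_2)$. Then, locally uniformly in $\mathbb C\setminus I$,
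\[ p_N(z)e^{-Ng(z)}=\exp\left(\frac12\int_\infty^z\!\!\int_\infty^z\Big(B(\zeta,\zeta')-\frac{d\zeta\,d\zeta'}{(\zeta-\zeta')^2}\Big)\right)
\frac{\sum_n\exp\big(-\cE_n+\int_\infty^z\omega_n\big)}{\sum_n\exp(-\cE_n)}+o(1). \]
Here $B$ is the fundamental bidifferential of $\mathcal R$ with zero periods around the slits, and the paths lie in $\mathbb C\setminus I$ on the first sheet. The sums run over integers $n_{ij}$ with $\sum_jn_{1j}=\sum_jn_{2j}=N$. The holomorphic differential $\omega_n$ has periods $2\pi i(n_{1j}-N\mu(K_{1j}))$ around $K_{1j}$ on the first sheet and $-2\pi i(n_{2j}-N\nu(K_{2j}))$ around $K_{2j}$ on the third. Finally $\cE_n=\frac i{8\pi}\int_{\mathcal R}\omega_n\wedge\overline{\omega_n}$.
\end{theorem}

The sums are Riemann theta functions. For single intervals the right-hand side is $\chi'(z)^{1/2}+o(1)$.

\begin{remark}
Theorem \ref{one} contains a Szeg\H{o} theorem. Take $m_N=m_*$. Suppose that $P_{N+k}\phi^{-k}e^{-Ng}$ converges, for each fixed $k$, to one and the same zero-free function, and that the same is true for $\varrho_2$. Then the recurrence coefficients converge. Since $P_Ne^{-Ng}=\mathbb E_0\exp\xi_1(\log(z-\cdot))$, the central limit theorem quoted in Section 7 shows that $\mathbb E_0\xi$ converges. Hence $p_Ne^{-Ng}$ converges to a zero-free function. Totik's theorem on varying weights \cite{To} supplies the hypothesis for all $w_1,w_2$ in the Szeg\H{o} class, when $\Sigma_1=I$, $\Sigma_2=J$, and $\mu,\nu$ have positive continuous densities with power behavior at the ends.
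\end{remark}

\begin{remark}
The proof has two ingredients. The first is an estimate of $\log\mathcal I_N$ up to $o(1)$ (Sections 2--4). Its leading term is due to \cite{GZ,Ma}, and expansions for small coupling are in \cite{GN,No}. We start from identities of Toda type, cf.\ \cite{DeK,ZJ}, and borrow ideas from the Evans-Krylov theory and from the Lasry-Lions monotonicity argument. The second ingredient is a concentration inequality with the sharp constant, valid for every orthogonal polynomial ensemble on an interval (Section 5). It is what allows rough weights. Linearizing a quadratic interaction by a Gaussian integral, as we do in Section 6, is a device used in \cite{GV,Sh}.
\end{remark}

\section{Exponential determinants}
A configuration $\cC=(X,Y)$ consists of two multisets of $n$ real numbers. For $s>0$ let
\[ D(\cC)=\frac{\det(e^{sx_iy_j})}{\Delta(X)\Delta(Y)}=\frac{s^{n(n-1)/2}}{\prod_{k<n}k!}\int_{U(n)}e^{s\Tr XUYU^*}dU, \]
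which is positive and analytic. We always write $\gamma=(z,w)$ and $\gamma'=(x,y)$. The configuration $\cC+\gamma$ is obtained by adjoining $z$ to $X$ and $w$ to $Y$. If $\gamma\in X\times Y$, then $\cC-\gamma$ is obtained by removing them. Keeping $s$ fixed, put
\[ r^\pm_\cC(\gamma)=\frac{D(\cC\pm\gamma)}{D(\cC)},\qquad\pi_\cC=r^+_\cC r^-_\cC,\qquad\sigma_\cC(\gamma)=\pi_{\cC+\gamma}(\gamma). \]
Let $\Box f(\gamma,\gamma')=f(z,w)+f(x,y)-f(z,y)-f(x,w)$ and $\Lambda^\pm_\cC=\Box\log r^\pm_\cC$. From the definitions, $\Lambda^-_\cC(\gamma,\gamma')=\Lambda^+_{\cC-\gamma-\gamma'}(\gamma,\gamma')$ if $z\ne x$ and $w\ne y$. Each formula below has a mirror image in which $X$ and $Y$ are exchanged.

\begin{lemma}
We have
\begin{gather}
\frac{r^+_{\cC+\gamma'}(\gamma)}{r^+_\cC(\gamma)}=\frac{1-e^{-\Lambda^+_\cC(\gamma,\gamma')}}{(z-x)(w-y)},\qquad\partial_z\partial_w\log r^+_\cC=\sigma_\cC,\label{syl}\\
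\sum_jr^+_\cC(z,y_j)\,r^-_\cC(x_i,y_j)=s\,\frac{D(X+z-x_i,Y)}{D(\cC)}.\label{bil}
\end{gather}
The rows and columns of $(\pi_\cC(x_i,y_j))$ sum to $s$. With $t=s/n$ and the probability measure $\Pi_\cC=\frac1{ns}\sum_{i,j}\pi_\cC(x_i,y_j)\delta_{(x_i,y_j)}$,
\begin{align}
\frac t{\pi_\cC(\gamma)}&=\int e^{-\Lambda^+_\cC-\Lambda^-_\cC}\,d\Pi_\cC(\gamma'),&&\gamma\in X\times Y,\label{inv}\\
t&=\frac{\sigma_\cC(\gamma)}n+\int e^{-\Lambda^+_\cC}\,\frac{\partial_z\Lambda^+_\cC}{w-y}\,d\Pi_\cC(\gamma'),&&\gamma\in\mathbb R^2.\label{str}
\end{align}
\end{lemma}
\begin{proof}
By continuity we may assume that the points are distinct. Let $E=(e^{sx_iy_j})$ and $\ell_X(z)=\prod(z-x_i)$. The Schur complement
\[ \mathcal K(z,w)=e^{szw}-\sum_{i,j}e^{szy_j}(E^{-1})_{ji}e^{sx_iw} \]
equals $\ell_X(z)\ell_Y(w)r^+(z,w)$, while $(E^{-1})_{ji}=r^-(x_i,y_j)/(\ell_X'(x_i)\ell_Y'(y_j))$. Sylvester's identity gives the first part of (\ref{syl}), and letting $\gamma'\to\gamma$ gives the second.

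With $d_i(z)=\sum_je^{szy_j}(E^{-1})_{ji}$ we have $\partial_w\mathcal K(z,y_j)=s\sum_i(z-x_i)d_i(z)E_{ij}$. Multiplying by $E^{-1}$ and using Cramer's rule for $d_i$ gives (\ref{bil}). The case $z=x_i$ gives the row sums, and (\ref{inv}) follows from the row and column sums.

The row of $z$ in $\cC+\gamma$ gives $s=\sigma_\cC(\gamma)+\sum_j\pi_{\cC+\gamma}(z,y_j)$. By (\ref{syl}) and the mirror image of (\ref{bil}),
\begin{align*}
\pi_{\cC+\gamma}(z,y_j)&=\frac{D(X+2z,Y+w+y_j)\,D(X,Y+w-y_j)}{D(\cC+\gamma)^2}\\
&=\frac{\partial_z\Lambda^+}{w-y_j}\,\frac{r^+(z,y_j)}{r^+(z,w)}\,\frac1s\sum_ir^+(x_i,w)r^-(x_i,y_j),
\end{align*}
where $X+2z$ means that $z$ is adjoined twice. This proves (\ref{str}).
\end{proof}

Fix $T\in(\tau,3\tau/2)$ and let $S=I\times J$. Let $Z$ consist of those of the two corners in (B) that are not thick. Remove their coordinates from $I$ and $J$ to obtain $I^\circ,J^\circ$ and $S^\circ=I^\circ\times J^\circ$. An atom would make a corner thick, so $\mu(I^\circ)=\nu(J^\circ)=1$.

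For a continuous $\sigma\ge0$ on $S$, put $\Lambda=\int_x^z\int_y^w\sigma$ and
\begin{equation}\label{Psi}
\Psi_\sigma(w,\gamma')=\int_Ie^{-\Lambda}\frac{\partial_z\Lambda}{w-y}\,dz=\frac{e^{A_1}-e^{-A_2}}{|w-y|}.
\end{equation}
Here the strip in $S$ between heights $y$ and $w$ is cut at $z=x$ into two rectangles. The number $A_1$ is the integral of $\sigma$ over the one with $(z-x)(w-y)<0$, and $A_2$ is the integral over the other. For configurations in $S$, (\ref{str}) shows that $\sigma=\sigma_\cC$ and $\Pi=\Pi_\cC$ satisfy
\begin{equation}\label{ineq}
\int\Psi_\sigma(w,\gamma')\,d\Pi(\gamma')\le t|I|\qquad\mbox{for all }w\in J.
\end{equation}

\begin{lemma}\label{mass}
Let $\sigma$ and a probability measure $\Pi$ on $S$ satisfy {\rm(\ref{ineq})} and its mirror image, with $t\le T$. Then $1-\exp(-\int_S\sigma)\le2t|I||J|$. For each compact $K\subset S\setminus Z$ we have $\int_K\sigma\le C_K$, once the marginals of $\Pi$ are close enough to $\mu$ and $\nu$.
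\end{lemma}
\begin{proof}
We have $e^{A_1}-e^{-A_2}\ge1-e^{-A_1-A_2}$. Adding (\ref{ineq}) for $w=y_-$ and $w=y_+$ gives the first claim. For the second, we bound the mass of $\sigma$ near each $(x_0,y_0)\notin Z$. Let $w_\pm=y_0\pm\delta$, truncated to $J$.

Suppose that the point is thick, say because of $\nu$. If $I\times[w_-,w_+]$ has mass more than $2M$, then for every $y$ one of the strips between $y$ and $w_\pm$ has mass more than $M$. Adding (\ref{ineq}) for $w_\pm$ gives
\[ (1-e^{-M})\int\frac{d\Pi}{|y-y_0|+\delta}\le2T|I|. \]
This is impossible for large $M$ and small $\delta$.

Otherwise the point is not matched, say $\mu((-\infty,x_0))>\nu((-\infty,y_0])$. For small $\delta$ the marginals force $\Pi(x<x_0-\delta,\ y>y_0+\delta)\ge\delta$. For such $\gamma'$ and $w=w_-$, the rectangle defining $A_1$ contains the $\delta$-neighborhood of $(x_0,y_0)$ in $S$. So (\ref{ineq}) bounds the mass of this neighborhood. The remaining case is symmetric.
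\end{proof}

Call a sequence of configurations in $S$ \emph{admissible for} $t\in[0,T)$ if $n\to\infty$, $s/n\to t$, and the empirical measures tend to $\mu$ and $\nu$. Adding or removing boundedly many pairs preserves admissibility. So a limit that holds along all admissible sequences is uniform in the choice of those pairs.

\begin{lemma}\label{point}
Along a sequence admissible for $t>0$, the functions $\sigma_\cC$ are eventually bounded on each compact subset of $S\setminus Z$. On each compact subset of $S^\circ$ they are eventually Lipschitz and bounded away from zero. The constants do not depend on the sequence.
\end{lemma}
\begin{proof}
Apply (\ref{inv}) to $\cC+\gamma$. Both $\Lambda^\pm$ are signed integrals, over the rectangle spanned by $\gamma$ and $\gamma'$, of functions covered by Lemma \ref{mass}. If $\gamma$ stays away from $Z$ and $\gamma'$ stays in a compact subset of $S^\circ$ of large $\Pi$-measure, then this rectangle stays away from $Z$. This gives the upper bound. Now let $\gamma$ stay in a compact subset of $S^\circ$. If $(z-x)(w-y)\ge0$ the integrand is at most $1$, and otherwise the rectangle stays away from $Z$. This gives the lower bound.

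By (\ref{syl}), $\partial_z\partial_w\log\sigma_\cC(\gamma)=4\sigma_{\cC+\gamma}(\gamma)-2\sigma_\cC(\gamma)$. So for $z,z'$ in a compact subset of $I^\circ$, the function $\log(\sigma_\cC(z,\cdot)/\sigma_\cC(z',\cdot))$ varies over $J$ by $O(|z-z'|)$. Also $\Lambda^+$ changes by $O(|z-z'|)$ when $z$ is replaced by $z'$. Since $\partial_z\Lambda^+/(w-y)$ is an average of $\sigma_\cC(z,\cdot)$, comparing (\ref{str}) at $z$ and $z'$ gives $\log(\sigma_\cC(z,w)/\sigma_\cC(z',w))=O(|z-z'|)$. The same holds in $w$.
\end{proof}

\section{The limiting equation}
Let $\rho$ solve (\ref{rho}) for some $t>0$. Applying one real M\"obius map to $a$ and $1/(tb)$, we can write
\[ t\rho=\frac{\alpha'(x)|\beta'(y)|}{(\beta(y)-\alpha(x))^2}, \]
with $\alpha$ increasing, $\beta$ decreasing, both bounded, and $\alpha<\beta$. The conditions in (\ref{rho}) say that, for suitable constants, the inverse functions of $\alpha$ and $\beta$ are
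\begin{equation}\label{xy}
\sx(\zeta)=c_1+\frac1t\int\frac{|\beta'|\,d\nu}{\beta-\zeta},\qquad\sy(\zeta)=c_2+\frac1t\int\frac{\alpha'\,d\mu}{\zeta-\alpha}.
\end{equation}
Put $k=\sqrt\rho$, $\ff_\zeta=\sqrt{\alpha'/t}\,/(\zeta-\alpha)$ and $\fg_\zeta=\sqrt{|\beta'|/t}\,/(\beta-\zeta)$. Partial fractions give
\begin{align}
k\fg_\zeta&=\sqrt t\,(\sx(\zeta)-x)\ff_\zeta,&k^T\ff_\zeta&=\sqrt t\,(\sy(\zeta)-y)\fg_\zeta,\label{pf1}\\
kk^T\ff_\zeta&=\hat\kappa(\alpha(x),\zeta)\ff_\zeta,&k^Tk\fg_\zeta&=\hat\kappa(\zeta,\beta(y))\fg_\zeta,\label{pf2}
\end{align}
where
\[ \hat\kappa(\zeta',\zeta)=\int(\sx(\zeta')-x)\Big(\frac1{\zeta'-\alpha(x)}-\frac1{\zeta-\alpha(x)}\Big)\alpha'(x)\,d\mu(x). \]
Thus $\hat\kappa(\zeta',\zeta)=h_1(\zeta')+h_2(\zeta)-t\sx(\zeta')\sy(\zeta)$, where $h_1+h_2=t\sx\sy$. Since $k(\cdot,y)$ is a multiple of $\ff_{\beta(y)}$,
\begin{equation}\label{EL}
\frac{kk^Tk}k=\hat\kappa(\alpha(x),\beta(y))=h_1(\alpha(x))+h_2(\beta(y))-t\,\sx(\alpha(x))\,\sy(\beta(y)).
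\end{equation}
This identity holds even if the marginal conditions fail. When they hold, we also have
\begin{equation}\label{kk}
kk^T(x,x')^2=\frac{a'(x)a'(x')(x-x')^2}{(a(x)-a(x'))^2}.
\end{equation}
For $\sigma=t\rho$ we have $\Lambda=\Box\log k$, and the mirror image of (\ref{kk}) gives
\[ \int e^{-\Lambda}\frac{\partial_z\Lambda}{w-y}\,\rho(x,y)\,d\mu(x)=t\rho(z,y). \]
Hence (\ref{ineq}) holds with equality for $\sigma=t\rho$ and $\Pi=\rho\,\mu\otimes\nu$.

Let $L^2_0\subset L^2(\mu\otimes\nu)$ consist of the functions with zero marginals, and let $\mathcal P$ be the orthogonal projection onto it. For any positive $\rho\in1+L^2_0$ and $\varphi\in L^2_0$ put $k=\sqrt\rho$ and
\[ H_t(\rho,\varphi)=t\int xy\,\rho+\frac12\iint k(z,w)k(z,y)k(x,w)k(x,y)\cosh\Box\varphi-\frac12, \]
with all integrals against $\mu$ and $\nu$. In terms of the kernels $r^\pm=ke^{\pm\varphi}$ and $\kappa^\pm=r^\pm(r^\mp)^Tr^\pm/r^\pm$, the gradients in $L^2_0$ are
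\begin{equation}\label{grad}
\nabla_\rho H_t=\mathcal P\big(txy+\tfrac12(\kappa^++\kappa^-)\big),\qquad\nabla_\varphi H_t=\rho(\kappa^--\kappa^+).
\end{equation}
Adding a function of $x$ or of $y$ to $\varphi$ does not change $\kappa^\pm$. By (\ref{EL}), a solution of (\ref{rho}) gives a critical point $(\rho,0)$. The Hessian there is block diagonal, with blocks $-\mathcal A=\nabla^2_\rho H_t$ and $\mathcal B=\nabla^2_\varphi H_t$.

\begin{lemma}\label{hess}
Let $\rho$ solve {\rm(\ref{rho})} for any two probability measures, on a rectangle containing their supports. Then $c\le\mathcal A,\mathcal B\le C$ on $L^2_0$, with positive constants that depend only on $\min\rho$ and $\max\rho$.
\end{lemma}
\begin{proof}
The upper bounds are clear. The form $\langle\mathcal Bf,f\rangle$ is comparable to $\iint(\Box f)^2=4\|f\|^2$. For $\mathcal A$, assume first that the measures have $n_1$ and $n_2$ atoms.

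Choose a gap between consecutive poles of $\sy$ and a gap between consecutive poles of $\sx$. These functions map their gaps monotonically onto $\mathbb R$. By the fixed point theorem on an interval, there are $\zeta'$ in the first gap and $\zeta$ in the second with $\sx(\zeta)=\sx(\zeta')$ and $\sy(\zeta)=\sy(\zeta')$. Put
\[ \lambda=\hat\kappa(\zeta',\zeta)=-\hat\kappa(\zeta,\zeta'). \]
It is a value of $kk^Tk/k$ on the rectangle, so $\lambda\ge c$.

Vary $r^\pm=k$ by $\delta r^+=\ff_\zeta\otimes\fg_{\zeta'}$ and $\delta r^-=-\ff_{\zeta'}\otimes\fg_\zeta$. By (\ref{pf1}), $\delta\rho=k(\delta r^++\delta r^-)$ lies in $L^2_0$. It is nonzero, because $\delta r^+$ is positive and $\delta r^-$ changes sign. We have
\[ k\,\delta\kappa^+=-\hat\kappa(\alpha,\beta)\,\delta r^++\delta r^+k^Tk+kk^T\delta r^++k(\delta r^-)^Tk, \]
and by (\ref{pf1})--(\ref{EL}) this equals $\lambda\,\delta r^+$. Likewise $k\,\delta\kappa^-=-\lambda\,\delta r^-$. With $\delta\varphi=\frac12\mathcal P((\delta r^+-\delta r^-)/k)$, (\ref{grad}) gives
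\[ \mathcal A\,\delta\rho=-\lambda\,\delta\varphi,\qquad\mathcal B\,\delta\varphi=-\lambda\,\delta\rho. \]

Let tildes refer to another pair of gaps. Then $\tilde\zeta\ne\zeta$ and $\tilde\zeta'\ne\zeta'$, since $\sx$ is monotone on the range of $\alpha$ and $\sy$ on that of $\beta$. Inner products of two $\ff$'s or two $\fg$'s are divided differences of $-\sy$ or $\sx$. It follows that $\langle\delta r^+,\delta\tilde r^+\rangle=\langle\delta r^-,\delta\tilde r^-\rangle$ and $\langle\delta r^+,\delta\tilde r^-\rangle=\langle\delta r^-,\delta\tilde r^+\rangle$, so $\langle\delta\rho,\delta\tilde\varphi\rangle=0$. We have found $(n_1-1)(n_2-1)=\dim L^2_0$ eigenvectors of $\mathcal{BA}$ that are orthogonal for the form $\mathcal B^{-1}$. Therefore $\mathcal A\ge c^2\mathcal B^{-1}$.

In general, approximate $\alpha_*(\alpha'\mu)$ and $\beta_*(|\beta'|\nu)$ by finitely supported measures. Through (\ref{xy}), after normalizing the total mass, these give solutions for atomic measures tending to $\mu$ and $\nu$, with $\rho$ converging uniformly. The inequality passes to the limit on continuous test functions.
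\end{proof}

\begin{lemma}\label{corner}
Let $0<t\le T$. Suppose that {\rm(\ref{rho})} holds on $S^\circ$ with $C^1$ functions $a,b$ satisfying $a',b'>0$ and $tab<1$, not necessarily normalized. Then $\rho$ extends to a solution on $S$, and $C^{-1}\le\rho\le C$ with $C$ independent of $\rho$ and $t$.
\end{lemma}
\begin{proof}
Suppose that $(x_+,y_+)\in Z$. After a M\"obius map, $t\rho=|\mathsf a'||\mathsf b'|/(\mathsf a+\mathsf b)^2$, where $\mathsf a(x)$ and $\mathsf b(y)$ are decreasing with a common infimum $d\ge0$. Let $r\ge4d$ lie in both ranges, and define $\delta,\epsilon$ by $\mathsf a(x_+-\delta)=\mathsf b(y_+-\epsilon)=r$.

We have $t|dy/d\mathsf b|=\int|\mathsf a'|(\mathsf a+\mathsf b)^{-2}d\mu$, which changes by a factor at most $4$ when $\mathsf b$ is doubled or halved. If $\mathsf b\le r$, then one of $[\mathsf b,2\mathsf b]$ and $[\mathsf b/2,\mathsf b]$ lies in $[d,r]$. Hence $|\mathsf b'|\ge\mathsf b/(4\epsilon)$ there. Integrating the other marginal condition over $[x_+-\delta,x_+]$ gives
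\[ t\delta=\int\Big(\frac1{d+\mathsf b}-\frac1{r+\mathsf b}\Big)|\mathsf b'|\,d\nu\ge\frac3{64\epsilon}\,\nu([y_+-\epsilon,y_+]). \]
By symmetry, $\mu([x_+-\delta,x_+])+\nu([y_+-\epsilon,y_+])\le43\,T\delta\epsilon$. By (B), one of $\delta,\epsilon$ is bounded below. Then the left-hand side is bounded below, and so both are.

If $d=0$, letting $r\to0$ gives a contradiction. So $d>0$, and taking $r=4d$ shows that a fixed neighborhood of the corner has $t\rho\,dx\,dy$-mass at most $\int_d^{4d}\int_d^\infty(\mathsf a+\mathsf b)^{-2}=\log\frac52$. If $4d$ is not in both ranges, this bounds the whole mass. The other corner is treated in the same way.

The closures of the ranges of $\alpha$ and $\beta$ are therefore disjoint, and (\ref{xy}) extends the solution analytically to $S$. Lemma \ref{mass} bounds the mass away from $Z$, so $\Lambda$ is bounded. Finally $1/\rho=\int e^{-2\Lambda}d\Pi$, as in (\ref{inv}).
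\end{proof}

For a bounded convex domain $\Omega$, let $A(\Omega)$ be the Banach space of holomorphic functions on $\Omega$ that are continuous on $\overline\Omega$.

\begin{proposition}\label{exist}
For $0\le t\le T$, {\rm(\ref{rho})} has a unique normalized solution. For small neighborhoods $\Omega_1,\Omega_2$ of $I,J$, it extends to an analytic function of $(t,m)$ with values $(a',b')\in A(\Omega_1)\times A(\Omega_2)$, for $m$ near $m_*$ in the dual space.
\end{proposition}
\begin{proof}
By Lemma \ref{corner}, $a'$, $b'$ and $1-tab$ are bounded above and below for all normalized solutions. Since
\begin{equation}\label{int}
z-x_-=\int\frac{a(z)b'(y)}{1-t\,a(z)b(y)}\,d\nu(y),
\end{equation}
the function $a$ continues to a fixed neighborhood of $I$ with uniform bounds, and similarly for $b$. So for small $\Omega_i$ the solutions form a compact subset of $[0,T]\times A(\Omega_1)\times A(\Omega_2)$. Write the equations as
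\[ a'=\Big(\int\frac{b'\,d\nu}{(1-tab)^2}\Big)^{-1},\qquad b'=b'(y_-)\Big(\int\frac{a'\,d\mu}{(1-tab)^2}\Big)^{-1}. \]
Fubini's theorem then forces $b'(y_-)=1$. The linearization is the identity plus a compact operator. We show that it is injective, which is immediate for $t=0$.

Let $t>0$. For an element of the kernel, $\delta b'(y_-)=0$ and $\delta\rho$ has zero marginals on all of $I$ and $J$. So $\sx\circ\alpha$ and $\sy\circ\beta$ vary only by constants, and (\ref{EL}) gives $\mathcal A\,\delta\rho=0$. By Lemma \ref{hess}, $\delta\rho=0$ on the product of the supports. Taking $y=y_-$, then $x=x_-$, and then general points, we find on the supports that $\delta a'=\delta b'=0$, $\delta a=ca$ and $\delta b=-cb$. Equation (\ref{int}) at $z=x_+$ gives $c=0$, and at general $z$ it then gives $\delta a\equiv0$. Similarly $\delta b\equiv0$.

By the implicit function theorem and compactness, the solutions form a covering of $[0,T]$. Over $t=0$ it has the single point $a'=b'=1$. The analytic dependence follows from the same theorem.
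\end{proof}

In particular $F$ is analytic near $m_*$. We take $I'\subset\Omega_1$ and $J'\subset\Omega_2$. Weak convergence of probability measures on $I'$ and $J'$ then implies convergence in the dual norm.

\section{The Itzykson-Zuber factor}
\begin{proposition}\label{conv}
Along every sequence admissible for $t\in[0,T)$, we have $\sigma_\cC\to t\rho_t$ in $L^1(S)$.
\end{proposition}
\begin{proof}
The case $t=0$ is in Lemma \ref{mass}. Let $t>0$.

\emph{Step 1: a minimum principle.} For $\gamma'\in X\times Y$, the definitions give
\[ \frac{\sigma_{\cC+\gamma'}(\gamma)\,\sigma_{\cC-\gamma'}(\gamma)}{\sigma_\cC(\gamma)^2}=\frac{\pi_{\cC+2\gamma}(\gamma')\,\pi_\cC(\gamma')}{\pi_{\cC+\gamma}(\gamma')^2}. \]
Using $\log u\le u-1$ and the row and column sums, we obtain
\begin{equation}\label{super}
\sum_{\gamma'\in X\times Y}\pi_{\cC+\gamma}(\gamma')\log\frac{\sigma_{\cC+\gamma'}(\gamma)\,\sigma_{\cC-\gamma'}(\gamma)}{\sigma_\cC(\gamma)^2}\le2s=o(n^2).
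\end{equation}

Let $\mathcal S_0$ be the set of all locally uniform limits on $S^\circ$ of $\sigma_\cC$ along sequences admissible for $t$. It is compact by Lemma \ref{point} and a diagonal argument. Choose a dense sequence $\gamma_1,\gamma_2,\ldots$ in $S^\circ$, with $\gamma_1$ arbitrary. Let $\mathcal S_j$ consist of the elements of $\mathcal S_{j-1}$ with the smallest value at $\gamma_j$. These sets decrease to a single function $\sigma_*$. Fix an admissible sequence with $\sigma_\cC\to\sigma_*$, and pick $\gamma'$ uniformly from $X\times Y$.

We claim that the distance from $\sigma_{\cC\pm\gamma'}$ to $\mathcal S_j$ tends to zero in probability, for every $j$. This is clear for $j=0$. Assume it for $j-1$. Then the bounded random variables $\log(\sigma_{\cC\pm\gamma'}(\gamma_j)/\sigma_\cC(\gamma_j))$ have negative parts tending to zero in probability. The weights in (\ref{super}) are bounded above and below on compact subsets of $S^\circ$, by Lemma \ref{point}. By the row and column sums, the normalized weight outside a large compact subset is small. So (\ref{super}) with $\gamma=\gamma_j$ forces the positive parts to zero as well, and the claim follows. We conclude that $\sigma_{\cC\pm\gamma'}\to\sigma_*$ in probability.

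\emph{Step 2: identification of $\sigma_*$.} Let $\Lambda_*=\int_x^z\int_y^w\sigma_*$. By (\ref{syl}), if the added pairs tend to $\gamma'\in S^\circ$, then
\[ \sigma_{\cC+\gamma'}-\sigma_\cC\to\partial_z\partial_w\log\frac{1-e^{-\Lambda_*(\gamma,\gamma')}}{(z-x)(w-y)} \]
in the sense of distributions. By Step 1 this limit vanishes for some $\gamma'$. Thus $1-e^{-\Lambda_*(\gamma,\gamma')}=t\,a(z)b(w)$ for some $C^1$ functions, and $\sigma_*=ta'b'/(1-tab)^2$. For $\sigma_*$ of this form, $1-e^{-\Lambda_*(\cdot,\gamma')}$ is a product for every $\gamma'\in S^\circ$. So adding any pair from $S^\circ$ preserves the limit $\sigma_*$.

For $\gamma\in S^\circ$ and any $i$, we have $\pi_{\cC+\gamma}(z,y_j)=\sigma_{\cC-(x_i,y_j)+(x_i,w)}(z,y_j)$. These numbers are bounded, and by the above they are close to $\sigma_*(z,y_j)$ for all but $o(n)$ values of $j$. The row sum therefore gives $\int\sigma_*(z,\cdot)\,d\nu=t$, and likewise for columns. By Lemma \ref{corner} and Proposition \ref{exist}, $\sigma_*=t\rho_t$.

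\emph{Step 3: convergence.} Since $\gamma_1$ was arbitrary, $\sigma_\cC\ge t\rho_t-o(1)$ locally uniformly on $S^\circ$, along every admissible sequence. As $\pi_\cC(\gamma)=\sigma_{\cC-\gamma}(\gamma)$, any weak limit of $\Pi_\cC$ dominates $\Pi_*=\rho_t\,\mu\otimes\nu$. Hence
\begin{equation}\label{Pi}
\Pi_\cC\to\Pi_*.
\end{equation}
Let $0\le\sigma'\le(1-\epsilon)t\rho_t$ be continuous with compact support in $S^\circ$, so that eventually $\sigma'\le\sigma_\cC$. By (\ref{Psi}),
\[ \sum_\pm(\Psi_{\sigma_\cC}-\Psi_{\sigma'})(y_\pm,\gamma')\ge c\Big(1-\exp\Big(-\int_S(\sigma_\cC-\sigma')\Big)\Big), \]
with $c$ independent of $\sigma'$. Integrate against $\Pi_\cC$, use (\ref{ineq}) and (\ref{Pi}), and then let $\sigma'$ increase to $t\rho_t$ on $S^\circ$. Since $(t\rho_t,\Pi_*)$ gives equality in (\ref{ineq}), $\limsup\int_S(\sigma_\cC-\sigma')$ becomes arbitrarily small.
\end{proof}

\begin{proposition}\label{IZ}
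Let $X,Y$ have size $N\to\infty$. Suppose that their empirical measures $L$ tend to $m_*$, and that the largest distance of their points from $I$ and $J$ tends to zero. Then
\[ \log\mathcal I_N=N^2F(L)+F_1+o(1), \]
where $F_1$ depends only on $m_*$ and $\tau$. Moreover $D^2F(m_*)=Q$ on pairs of measures of mass zero.
\end{proposition}
\begin{proof}
Let $\hat E=(\partial_z\partial_w\mathcal K(x_i,y_j))=sE+s^2XEY-s^2EYE^{-1}XE$. Its entries are $\ell_X'(x_i)\ell_Y'(y_j)r^+(x_i,y_j)$. From $\partial_sE=XEY$ one computes
\begin{align*}
\partial_s\hat E&=X\hat EY+s^{-2}\hat EE^{-1}\hat E,\\
-\partial_sE^{-1}&=YE^{-1}X-s^{-1}E^{-1}+s^{-2}E^{-1}\hat EE^{-1},\\
s\,\partial_s\log\det E&=\Tr(X\hat EYE^{-1})+\tfrac12s^{-2}\Tr(\hat EE^{-1})^2-N/2 .
\end{align*}
Put $s=Nt$, $\hbar=1/N$, $\rho=\pi_\cC/t$ and $\varphi=\frac12\mathcal P\log(r^+/r^-)$. Form $L^2_0$ and $H_t$ with the empirical measures. By (\ref{grad}) these identities become
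\begin{equation}\label{ode}
\hbar t\,\partial_t\rho=-\nabla_\varphi H_t,\qquad\hbar t\,\partial_t\varphi=\nabla_\rho H_t,\qquad\log\mathcal I_N=N^2\int_0^\tau H_t(\rho,\varphi)\frac{dt}t.
\end{equation}
They extend to repeated points by continuity. At $t=0$ we have $\rho=1$ and $\varphi=0$.

Fix $T'\in(\tau,T)$, and let $\bar\rho_t$ be the solution from Proposition \ref{exist} for the pair $L$. Affine maps tending to the identity move $X,Y$ into $I,J$, and they only rescale $t$. So Proposition \ref{conv} applies, and $\Lambda^\pm-\Box\log k_t\to0$ uniformly. With (\ref{inv}) and (\ref{Pi}) this gives
\begin{equation}\label{sup}
\sup_{0<t\le T'}\big(\|\rho-\bar\rho_t\|_\infty+\|\varphi\|_\infty\big)\to0.
\end{equation}

Let $\mathcal A,\mathcal B$ be taken at $\bar\rho_t$, and put $\varphi_1=-\mathcal B^{-1}t\partial_t\bar\rho_t$. In $L^2$, both $\varphi_1$ and $t\partial_t\varphi_1$ are $O(t)$. Put $\delta=(\delta_1,\delta_2)=(\rho-\bar\rho_t,\ \varphi-\hbar\varphi_1)$. As an operator on $L^2$, the Hessian of $H_t$ is Lipschitz with respect to the supremum norm. So (\ref{ode}) and (\ref{sup}) give
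\[ \hbar t\,\partial_t\delta=-(\mathcal B\delta_2,\ \mathcal A\delta_1)+o(\|\delta\|+\hbar t) \]
in $L^2$, uniformly in $t$. By Lemma \ref{hess},
\[ -\hbar t\,\partial_t\langle\delta_1,\delta_2\rangle\ge c\|\delta\|^2-o(\hbar^2t^2). \]
Multiply by $(T'-t)^2/t$ and integrate by parts over $(0,T')$. There are no boundary terms, and the left-hand side is at most $C\hbar\int(T'-t)\|\delta\|^2dt$. The part with $T'-t\ge C'\hbar$ is absorbed by the right-hand side, and the rest is $O(\hbar^3)$. Hence $\int_0^\tau\|\delta\|^2dt/t=o(\hbar^2)$.

Expanding $H_t$ at its critical point in (\ref{ode}), we find
\[ \log\mathcal I_N=N^2F(L)+\frac12\int_0^\tau\langle\mathcal B^{-1}t\partial_t\bar\rho_t,\ t\partial_t\bar\rho_t\rangle\frac{dt}t+o(1). \]
The integral converges as $L\to m_*$. Indeed $\mathcal B^{-1}$ is uniformly approximated by polynomials in $\mathcal B$, for which the integrand is a multiple integral of continuous functions against $L$.

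It follows that second differences of $\log D$, taken by moving single points, converge to values of $D^2F(m_*)$. The mixed difference is $\Lambda^+$, which tends to $-\Box\log(1-\tau ab)$. For $x,z\in X$, (\ref{bil}) gives
\[ \frac{D(X+z-x,Y)\,D(X+x-z,Y)}{D(\cC)^2}\to kk^T(x,z)^2. \]
By (\ref{kk}) and polarization, $D^2F(m_*)=Q$ on differences of point masses in $I$ and $J$. Both forms have analytic kernels, so they agree on $I'$ and $J'$.
\end{proof}

\section{An inequality for orthogonal polynomials}
Let $\lambda$ be a finite positive measure with infinite support in $[-2,2]$, and let $P$ be its monic orthogonal polynomial of degree $n$. Let $\mathbb E$ refer to the $n$-point ensemble $\Delta(x)^2\prod d\lambda(x_i)$, and let $\xi^0$ be the counting measure minus its mean. We use two standard facts, both uniform in $\lambda$ and $n$.

First, the Christoffel-Darboux formula gives $\mathrm{Var}\,\xi^0(f)\le4\|f'\|_\infty^2$. This also applies to the tilted measures $e^{uf}\lambda$, so
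\begin{equation}\label{var}
\log\mathbb Ee^{\xi^0(f)}\le2\|f'\|_\infty^2.
\end{equation}
Second, locally uniformly off $[-2,2]$,
\begin{equation}\label{mean}
\log P(z)=\mathbb E\sum_i\log(z-x_i)+O(1).
\end{equation}
Indeed, the $z$-derivatives of the two main terms are the traces of the resolvent of the truncated Jacobi matrix and of the truncated resolvent. These matrices differ by rank one.

The constant in (\ref{var}) is too large for our purpose. The next lemma recovers the Gaussian constant, up to a linear error. Write $z=\zeta+1/\zeta$ and $T_l(z)=\zeta^l+\zeta^{-l}$.

\begin{lemma}\label{sharp}
Let $1<\theta<\theta'$. For real $f=\sum_{l\ge1}f_lT_l$ put $|f|_*=\sum\theta'^{\,l}|f_l|$. Then
\[ \log\mathbb Ee^{\xi^0(f)}\le\frac12\sum_{l\ge1}l\,\theta^{2l}f_l^2+C|f|_*, \]
where $C$ depends only on $\theta$ and $\theta'$.
\end{lemma}
\begin{proof}
Let $\tilde P$ be the monic orthogonal polynomial of degree $n$ for $e^f\lambda$. Let $h,\tilde h$ be the squared norms of $P,\tilde P$, so that $|\log(h/\tilde h)|\le\|f\|_\infty$. Let $\eta$ be the mean counting measure for $e^f\lambda$ minus that for $\lambda$. The variance bound gives $|\eta(u)|\le4\|u'\|_\infty\|f'\|_\infty$. The function
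\[ G(z)=\frac{e^{-f(z)/2}}{\sqrt{h\tilde h}}\int\frac{e^{f(z)}\tilde P(z)P(x)-P(z)\tilde P(x)e^{f(x)}}{z-x}\,d\lambda(x) \]
is holomorphic on and inside the ellipse $\Gamma=\{|\zeta|=\theta\}$.

By orthogonality, $h^{-1}P(z)\int P(x)(z-x)^{-1}d\lambda(x)$ is the Stieltjes transform of a probability measure on $[-2,2]$. Its modulus is therefore bounded above and below near $\Gamma$, and the same holds for $\tilde P$. With (\ref{mean}) this gives
\[ G=e^\psi M-e^{-\psi}\tilde M,\qquad\psi(z)=\int\log(z-x)\,d\eta(x)+\frac{f(z)}2+\frac12\log\frac h{\tilde h}, \]
where $M,\tilde M$ are holomorphic and bounded above and below near $\Gamma$. On $\Gamma$, both $\psi$ and $\psi'$ are $O(|f|_*)$.

By Stokes' theorem,
\[ \frac12\oint_\Gamma\log(1+|G|^2)\,d\arg G=\iint\frac{|G'|^2}{1+|G|^2}\,dA\ge0. \]
Consider separately the points of $\Gamma$ where $\mathrm{Re}\,\psi$ is large and positive, large and negative, or bounded. In each case
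\[ \tfrac12\log(1+|G|^2)\,d\arg G=\mathrm{Re}\,\psi\;d\,\mathrm{Im}\,\psi+O(1+|\psi|+|\psi'|)|dz|. \]
Thus $\oint\mathrm{Re}\,\psi\;d\,\mathrm{Im}\,\psi\ge-C(1+|f|_*)$. The Laurent coefficients of $\psi$ at $\zeta^l$ and $\zeta^{-l}$ are $f_l/2$ and $f_l/2-\eta(T_l)/l$. Writing $A=\sum l\theta^{2l}f_l^2$, we get
\[ \sum_l\frac{\theta^{-2l}}l\Big(\eta(T_l)-\frac l2f_l\Big)^2\le\frac A4+C(1+|f|_*). \]
The Cauchy-Schwarz inequality now gives $\eta(f)\le A+C(1+|f|_*)$.

Apply this to $uf$ for $u\ge1/|f|_*$, and use the variance bound for smaller $u$. We obtain $\frac d{du}\log\mathbb Ee^{u\xi^0(f)}\le uA+C|f|_*$. Integration over $[0,1]$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}
Rescale the polynomials $T_l$ to $I'$ and to $J'$. For a pair $\xi$ of measures of mass zero, let $\xi_{(l)}$ be its values on these polynomials. Sums over $l$ run over both families. The sum of the logarithmic energies of $\xi_1$ and $\xi_2$ is $\cE_0(\xi)=\frac12\sum\xi_{(l)}^2/l$.

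For $\theta_0>1$ close to $1$, the norm $|\xi|^2=\sum\theta_0^{-l}\xi_{(l)}^2$ dominates the dual norm in Proposition \ref{exist}. It metrizes weak convergence of probability measures on $I'$ and $J'$. By (\ref{Q}),
\begin{equation}\label{QE}
Q=\cE_0-\cE_1,
\end{equation}
where $\cE_1(\xi)$ is the logarithmic energy of $a_*\xi_1-\tilde b_*\xi_2$. The form $\cE_1$ is positive definite, and $Q$ is of trace class relative to $\cE_0$. Hence $Q\le(1-2c)\cE_0$ for some $c\in(0,\frac12)$.

Let $\mathcal G$ be the event that all points lie in $I'$ and $J'$ and $|L-m_*|\le\delta$. If $I',J'$ and $\delta$ are small and $N$ is large, then the error in Proposition \ref{IZ} is at most $1$ on $\mathcal G$.

We use the following facts on one-matrix ensembles on a compact interval, with a continuous potential and a weight positive almost everywhere \cite{BL,ST}. The empirical measure satisfies a large deviation principle whose rate is the weighted energy, up to a constant. The equilibrium measure has a continuous logarithmic potential. The monic orthogonal polynomials and their norms have the corresponding $N$th root asymptotics.

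\medskip\emph{Step 1: the centering.} By (A) and the large deviation principle, $m_*$ is a local minimizer of the sum of the two weighted energies minus $F$. The energies are convex and $F$ is differentiable. Therefore $\mu$ and $\nu$ are the equilibrium measures of $V-u_{m_*}$ and $W-v_{m_*}$.

Let $\Phi_N(m)$ be $\mathbb E_0L$ for the choice $m_N=m$. Compose $\Phi_N$ with the radial retraction onto the compact convex set $\{|m-m_*|\le\delta\}$. Schauder's theorem gives a fixed point $m_N$, with $m_N-m_*=\lambda_N(\Phi_N(m_N)-m_*)$ and $0<\lambda_N\le1$. Along a subsequence, $m_N\to m$ and $\lambda_N\to\lambda$. Then $\Phi_N(m_N)$ tends to the pair $m_*+\eta$ of equilibrium measures of $V-u_m$ and $W-v_m$, and $m-m_*=\lambda\eta$. Adding the variational inequalities for the two equilibrium problems gives
\[ 2\cE_0(\eta)\le(DF(m)-DF(m_*))[\eta]=\lambda Q(\eta)+O(\delta|\eta|^2)\le(1+C\delta)\,\cE_0(\eta). \]
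For small $\delta$ this forces $\eta=0$. So $m_N\to m_*$, the retraction is eventually inactive, and $(m_N)$ is an exact centering.

\medskip\emph{Step 2: integrability.} Take any centering. We claim that for some $\epsilon>0$,
\begin{equation}\label{UI}
\sup_N\mathbb E_0\exp\big(Q(\xi)+\epsilon|\xi|^2\big)<\infty.
\end{equation}
Split $\xi$ into the modes $l\le M$ and $l>M$, and use $|Q(\xi,\xi')|\le C|\xi||\xi'|$ for all terms that involve the latter. Given $\epsilon$, for $M$ large we get
\[ Q(\xi)+\epsilon|\xi|^2\le\frac12\sum\frac{d_l}l\,\xi_{(l)}^2,\qquad d_l=(1-2c)1_{l\le M}+4\epsilon\,l\,\theta_0^{-l/2}. \]
Choose $\epsilon$ small, then $M$, and then $1<\theta<\theta'$ so close to $1$ that $d_l\theta^{2l}\le1-c$ and $\sum\theta'^{\,l}\sqrt{d_l}<\infty$.

Let $f=\sum\sqrt{d_l/l}\;Z_lT_l$ with independent standard normal $Z_l$. By the uniform boundedness principle, $|\mathbb E_0\xi(f)|\le C|f|_*$. So by Lemma \ref{sharp} the expectation in (\ref{UI}) is at most
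\[ \mathbb E_Z\mathbb E_0e^{\xi(f)}\le\mathbb E_Z\exp\Big(\frac12\sum d_l\theta^{2l}Z_l^2+C\sum\theta'^{\,l}\sqrt{d_l}\,|Z_l|\Big)<\infty. \]
The variance bound also shows that $\mathbb E_0|\xi|^2$ is bounded.

\medskip\emph{Step 3: the eigenvalues.} Expand $F$ at $m_N$. The linear term is contained in $\varrho_1$ and $\varrho_2$. So on $\mathcal G$ we have $d\mathbb P_N=c_Ne^{Q(\xi)/2+R}\,d\mathbb P_0$, where
\[ |R|\le|\varepsilon_N|+C\big(|m_N-m_*|+|\xi|/N\big)|\xi|^2 \]
and $\varepsilon_N$ is the error in Proposition \ref{IZ}. If $\delta$ is small, (\ref{UI}) shows that $e^{Q+2R}1_{\mathcal G}$ is uniformly integrable.

Since $|\xi|$ is tight under $\mathbb P_0$, we have $\mathbb P_0(\mathcal G)\to1$. Also $\mathbb P_N(\mathcal G)\to1$. Hence $c_N$ is bounded above and below, and events that are negligible for one of the two laws are negligible for the other. In particular the second part of (A) holds in $\mathbb P_0$-probability. Thus $\varepsilon_N$ and $R$ tend to zero in $\mathbb P_0$-probability, and
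\begin{equation}\label{dens}
\big\|c_Ne^{Q/2+R}1_{\mathcal G}-G_N\big\|_{L^2(\mathbb P_0)}\to0.
\end{equation}
This proves (a).

\medskip\emph{Step 4: the polynomials.} We first discard the complement of $\mathcal G$. The growth assumption gives $\mathbb E_N\exp(N\sum|x_i|)\le e^{CN^2}$. Hence $\frac1N\sum|x_i|$ is bounded except with probability $e^{-cN^2}$, and $\mathbb E_N\exp(4\sum|x_i|)\le e^{CN}$. With (A), upper semicontinuity of logarithmic potentials, and continuity of $\mathrm{Re}\,g$, this gives
\[ \mathbb E_N\prod|z-x_i|^2\le e^{2N\,\mathrm{Re}\,g(z)+o(N)} \]
uniformly on compact subsets of $\mathbb C$. Since $\mathbb P_N(\mathcal G^c)\le e^{-cN}$, the contribution of $\mathcal G^c$ to $p_N(z)$ is at most $e^{N\,\mathrm{Re}\,g(z)-c'N}$. By the $N$th root asymptotics and the variational inequality for $\mu$, this is negligible in both statements of (b).

Off $I'$, (\ref{var}) and (\ref{mean}) give
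\begin{equation}\label{second}
\mathbb E_0\prod|z-x_i|^2\le C|P_N(z)|^2
\end{equation}
locally uniformly. With (\ref{dens}) this proves the first half of (b).

For the second half, let $\hat P_k=P_k/\|P_k\|_\varrho$ and expand the Vandermonde determinant of $x_1,\ldots,x_N,z$. This gives
\begin{equation}\label{slater}
\prod_i(z-x_i)=\|P_N\|_\varrho\sum_{k=0}^N(-1)^{N-k}e_k(x)\hat P_k(z),\qquad
e_k=\frac{\det(\hat P_j(x_i))_{j\le N,\,j\ne k}}{\det(\hat P_j(x_i))_{j<N}}.
\end{equation}
The $e_k$ are orthonormal in $L^2(\mathbb P_0)$. By Bessel's inequality, for every $G\in L^2(\mathbb P_0)$,
\begin{equation}\label{bessel}
\Big\|\mathbb E_0\Big[G\prod(\cdot-x_i)\Big]\Big\|_\varrho\le\|P_N\|_\varrho\,\|G\|_{L^2(\mathbb P_0)}.
\end{equation}
Now (\ref{dens}) finishes the proof of (b), and (\ref{UI}) gives the upper bounds in (c).

For real $z\notin I'$, the ratio $\prod(z-x_i)/P_N(z)$ is positive. Its logarithm is tight under $\mathbb P_0$, as is $\log G_N$. So $\tilde p_N/P_N$ is bounded below there. The zeros of $p_N$ are real, because the functions $\int y^je^{N\tau xy}w_2e^{-NW}dy$ form a Chebyshev system \cite{EM}. By Hurwitz's theorem no limit of $p_N/P_N$ has a zero in $\mathbb C\setminus I'$. This proves (c). \qed

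\section{Proofs of Theorems \ref{one} and \ref{several}}
Let $\cE=\cE_0-Q/2=\frac12(\cE_0+\cE_1)$. Consider pairs $\xi$ on $K_1,K_2$ with mass zero on each interval. By the Gaussian field with energy $\cE_0$ or $\cE$ we mean the centered Gaussian field on such pairs with formal density $e^{-\cE_0}$ or $e^{-\cE}$. Its covariance with $\xi(f)$ is the maximizer of $\xi(f)$ minus the energy. Since $Q$ is of trace class, tilting the first field by $e^{Q/2}$ produces the second.

\begin{lemma}\label{cov}
For the field with energy $\cE$, the covariance of $\xi_1(\frac1{z-\cdot})$ and $\xi_1(\frac1{z'-\cdot})$ is $B(z,z')/(dz\,dz')-(z-z')^{-2}$. The minimizer of $\cE$ with prescribed masses on the intervals has $\int\frac{d\xi_1(x)}{z-x}\,dz=\omega$ and $\cE=\frac i{8\pi}\int_{\mathcal R}\omega\wedge\bar\omega$, where $\omega$ is the holomorphic differential with the corresponding periods.
\end{lemma}
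\begin{proof}
Write $S_\eta(z)=\int(z-x)^{-1}d\eta(x)$. For a test function $f$ on $K_1$, consider the differential given on the three sheets by
\[ (f'+S_{\xi_1})\,dz,\qquad-S_{a_*\xi_1-\tilde b_*\xi_2}\,d\zeta,\qquad-S_{\xi_2}\,dy. \]
The jumps of these expressions across the slits match. The sums of their boundary values match exactly when the first variation of $\xi_1(f)-\cE(\xi)$ is constant on each interval. So the Euler-Lagrange equations say that the three expressions form one differential on $\mathcal R$. Its periods around the slits are $\pm2\pi i$ times the masses.

Conversely, the jumps of such a differential define a solution $\xi$, which is the maximizer by strict concavity. For $f=1/(z-\cdot)$ and zero masses the differential is $B(z,\cdot)$. For $f=0$ it is $\omega$. The formula for $\cE$ follows because the logarithmic energy of a measure $\eta$ of mass zero is $\frac1{2\pi}\iint|S_\eta|^2dA$.
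\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Breuer and Duits \cite{BD} proved that convergence of the recurrence coefficients implies a central limit theorem for polynomial linear statistics. It says that $\xi-\mathbb E_0\xi$ converges in law to the Gaussian field with energy $\cE_0$ on $(I,J)$. The variance bound extends this to smooth test functions and to $Q(\xi)$. By (\ref{UI}) and (\ref{var}), the expectations below converge as well.

Let $\bar\xi=\lim\mathbb E_0\xi$ and $\ell_z=\xi_1(\log(z-\cdot))$. In genus zero $B=d\chi\,d\chi'/(\chi-\chi')^2$, where the prime marks the second point. So Lemma \ref{cov} shows that $\ell_z$ has variance $\log\frac{d\chi}{dz}$ for the energy $\cE$. For $\cE_0$ its variance is $\log\frac{d\phi}{dz}$. Theorem \ref{main}(b) then gives
\[ \frac{p_N(z)}{P_N(z)}=\frac{\mathbb E_0[G_Ne^{\ell_z}]}{\mathbb E_0e^{\ell_z}}+o(1)\to\Big(\frac{\chi'(z)}{\phi'(z)}\Big)^{1/2}\exp\mathrm{Cov}_\cE\big(\ell_z,\,Q(\bar\xi,\xi)\big)=:\Theta(z). \]

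For (\ref{L2}), note that polynomials are dense in $L^2$ of a Gaussian measure. So for large $N$ we can approximate $G_N$ in $L^2(\mathbb P_0)$, to any accuracy, by a fixed polynomial in finitely many $\xi_{(l)}$. This is a polynomial in the $x_i$ of bounded degree $M$, and hence is orthogonal to $e_k$ for $k<N-M$. By (\ref{slater}) and (\ref{bessel}), the expansion $\tilde p_N=\sum_jc_{j,N}P_{N-j}$ has uniformly small tails relative to $\|P_N\|_\varrho$. By (\ref{second}) the tails are also small relative to $P_N(z)$ off $I'$. For fixed $j$, the ratio $\|P_{N-j}\|_\varrho/\|P_N\|_\varrho$ has a positive limit, and $P_{N-j}/P_N\to\phi^{-j}$. So the $c_{j,N}$ are bounded, and any set of limits satisfies $\sum c_j\phi^{-j}=\Theta$. This determines them and proves (\ref{L2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
Take $m_N=m_*$. We use the following one-matrix result for regular analytic potentials \cite{BG,Sh}. Let $\xi^n$ minimize $\cE_0$ among pairs on $K_1,K_2$ with masses $n_{1j}-N\mu(K_{1j})$ and $n_{2j}-N\nu(K_{2j})$. Then for analytic $f$,
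\[ \mathbb E_0e^{\xi(f)}=e^{\frac12\mathrm{Var}_{\cE_0}\xi(f)}\,\frac{\sum_ne^{-\cE_0(\xi^n)+\xi^n(f)}}{\sum_ne^{-\cE_0(\xi^n)}}+o(1). \]
In particular $m_*$ is a centering.

Pass to a subsequence along which the numbers $N\mu(K_{1j})$ and $N\nu(K_{2j})$ converge modulo $1$. Then $\xi$ converges in law to the field with formal density $e^{-\cE_0}$, restricted to masses in a shifted lattice. Tilting by $e^{Q/2}$ replaces $\cE_0$ by $\cE$. Completing the square for each $n$ gives the same formula with $\cE$ and its minimizers in place of $\cE_0$ and $\xi^n$.

By Theorem \ref{main}(b), $p_Ne^{-Ng}=\mathbb E_0[G_Ne^{\ell_z}]+o(1)$, and Lemma \ref{cov} evaluates the variance, the energies and $\xi^n(\log(z-\cdot))$. Every subsequence has a further subsequence of this kind, and $I'$ can be taken arbitrarily close to $I$. The theorem follows.
\end{proof}

\section{Conclusion}
Under (A) and (B), the strong asymptotics of the biorthogonal polynomials reduce to a problem for ordinary orthogonal polynomials, whatever the regularity of the weights. The coupling enters through the two functions $a$ and $b$ of (\ref{rho}).

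Two questions are not settled here. On the support our asymptotics hold in $L^2$, and we have not proved pointwise formulas for smooth weights. We have also said nothing about the case where (B) fails. This includes strong coupling with matching gaps, and critical points such as the one in \cite{DG}, where we do not expect the comparison to hold in its present form.

\end{document}
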